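\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[DIV14]{typearea}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The weak invariance principle for Fourier transforms\\ at almost every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

\noindent The Fourier transforms of a regular stationary sequence are known to be asymptotically normal at almost every frequency. We show that the functional form of this result is false, even for bounded uncorrelated variables. It becomes true if the martingale projections of the sequence are square summable with the weight $(\log\log n)^2$, and no weight of smaller order is sufficient. The same condition yields the quenched invariance principle with random centering. For absolutely regular sequences, no mixing rate is needed.

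\begin{center}\textbf{R\'esum\'e}\end{center}

\noindent Les transform\'ees de Fourier d'une suite stationnaire r\'eguli\`ere sont asymptotiquement normales \`a presque toute fr\'equence. Nous montrons que la version fonctionnelle de ce r\'esultat est fausse. Elle devient vraie si les projections de la suite sont de carr\'e sommable avec le poids $(\log\log n)^2$, et ce poids est optimal. Nous traitons aussi la convergence conditionnelle presque s\^ure et les suites absolument r\'eguli\`eres.

\section{Introduction}

Let $(X_k)_{k\in\mathbb Z}$ be a stationary and ergodic sequence of real square integrable random variables, adapted to a stationary filtration $(\F_k)_{k\in\mathbb Z}$, and let
$$S_n(\theta)=\sum_{k=1}^n e^{\ii k\theta}X_k\,.$$
At a prescribed frequency such as $\theta=0$, the central limit theorem (CLT) requires a quantitative dependence condition. This is no longer so if a null set of frequencies may be discarded. Extending a result of Wu (2005), Peligrad and Wu (2010) proved that $n^{-1/2}S_n(\theta)$ is asymptotically normal for almost every $\theta$ as soon as the sequence is regular, that is, $\E(X_0|\F_{-\infty})=0$. They obtained the functional central limit theorem (FCLT) only after averaging over $\theta$. This leaves two questions, which to our knowledge have remained open. Does the FCLT hold at almost every fixed frequency for every regular sequence? If not, how much more must be assumed?

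The same gap appears for quenched results, in which the law of the sequence is replaced by its conditional law given $\F_0$. Barrera and Peligrad (2016) proved the quenched CLT at almost every frequency for $S_n(\theta)-\E(S_n(\theta)|\F_0)$, and Barrera (2015) showed that this random centering cannot always be removed. Barrera (2018) proved the quenched FCLT for averaged frequencies. At fixed frequencies he needs either a condition of Hannan type or a rotated Maxwell--Woodroofe condition. The latter holds at almost every $\theta$ if, for instance,
\begin{equation}\label{old}
\|\E(X_n|\F_0)\|_2=O((\log n)^{-b})\quad\text{for some } b>1\,.
\end{equation}
Logarithmic rates are also assumed by Cuny, Merlev\`ede and Peligrad (2013) in their law of the iterated logarithm at almost every frequency.

We answer both questions. The answer to the first one is negative. For the second one, we find the exact weight with which the martingale projections must be square summable (Theorems \ref{main} and \ref{sharp}). In particular, $\log n$ may be replaced by $\log\log n$ in \eqref{old}, while no exponent $b<1$ is then sufficient. In Section \ref{appl} we also show that absolutely regular sequences satisfy the FCLT at almost every frequency, however slowly they mix.

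The positive results share some ingredients with the method introduced by Dedecker, Merlev\`ede and Peligrad (2014) for the frequency $0$. In that method the sum is cut into blocks, and a gap is left between each block and the $\sigma$-algebra on which it is conditioned. The block quantities are then controlled under the conditional law by the ergodic theorem for the operator $f\mapsto\E(f\circ T|\F_0)$, so that only ${\mathbb L}^1$ bounds are needed. Here these bounds are integrated in the frequency and come from Carleson's theorem. A similar blocking handles all the windows that are longer than the memory of the sequence at once. The shorter windows require an exponential inequality in the frequency variable, proved in Section \ref{expo}. A union bound over $\log n$ dyadic windows then costs a factor $\log\log n$, and the construction in the Appendix shows that this loss really occurs.

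\section{Results}\label{results}

Let $(\Omega,\mathcal A,\PP)$ be a standard Borel probability space, and let $T$ be an invertible, measure preserving and ergodic transformation of $\Omega$. We fix a countably generated $\sigma$-algebra $\F_0\subseteq T^{-1}\F_0$ and put $\F_k=T^{-k}\F_0$ and $\F_{-\infty}=\bigcap_k\F_k$. We write
$$\E_k=\E(\,\cdot\,|\F_k)\,,\qquad \Pi_k=\E_k-\E_{k-1}\,,$$
and $\PP_0$ denotes a regular conditional probability given $\F_0$. Let $\lambda$ be the uniform probability on $\TT=\mathbb R/2\pi\mathbb Z$, and let $\mu=\lambda\otimes\PP$. The letter $C$ denotes absolute constants.

Let $X_0$ be a real $\F_0$-measurable variable in ${\mathbb L}^2$, and let $X_k=X_0\circ T^k$. The sequence is called regular if $\E_{-\infty}(X_0)=0$. Since $\sum_{l\ge0}\|\Pi_0X_l\|_2^2\le\|X_0\|_2^2$, we may define
$$D(\theta)=\sum_{l\ge0}e^{\ii l\theta}\,\Pi_0X_l\ \text{ in }{\mathbb L}^2(\mu)\,,\qquad \sigma^2(\theta)=\E|D(\theta)|^2\,.$$
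Let $W_n(\theta)$ be the polygonal line through the points $(k/n,n^{-1/2}S_k(\theta))$, $0\le k\le n$. It is a random element of $C([0,1],\mathbb C)$, and $\Rightarrow$ denotes convergence in distribution in this space. Let $W=(W^1+\ii W^2)/\sqrt2$, where $W^1$ and $W^2$ are independent standard Wiener processes.

\begin{thm}\label{main}
Assume that
\begin{equation}\label{cond}
\sum_{n\ge3}(\log\log n)^2\,\|\Pi_0X_n\|_2^2<\infty\,.
\end{equation}
Then the following statements hold for almost every $\theta$.
\begin{enumerate}
\item If the sequence is regular, then $W_n(\theta)\Rightarrow\sigma(\theta)W$ under $\PP$.
\item Almost surely, $W_n(\theta)-\E_0(W_n(\theta))\Rightarrow\sigma(\theta)W$ under $\PP_0$.
\end{enumerate}
\end{thm}

For a regular sequence, $\|\E_0(X_n)\|_2^2=\sum_{l\ge n}\|\Pi_0X_l\|_2^2$. Hence \eqref{cond} is then equivalent to
\begin{equation}\label{cond2}
\sum_{n\ge3}\frac{\log\log n}{n\log n}\,\|\E_0(X_n)\|_2^2<\infty\,,
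\end{equation}
which holds if $\|\E_0(X_n)\|_2=O((\log\log n)^{-b})$ for some $b>1$. A stronger condition allows us to drop the random centering.

\begin{cor}\label{nocenter}
If $\sum_{n\ge1}n^{-1}\|\E_0(X_n)\|_2^2<\infty$, then for almost every $\theta$, almost surely, $W_n(\theta)\Rightarrow\sigma(\theta)W$ under $\PP_0$.
\end{cor}

The next theorem shows that the weight in \eqref{cond} is optimal. It is proved in the Appendix.

\begin{thm}\label{sharp}
Let $(w_n)_{n\ge0}$ be nonnegative numbers with $w_n=o((\log\log n)^2)$. There exists a stationary, ergodic and regular sequence of bounded and uncorrelated random variables such that
$$\sum_{n\ge0}w_n\|\Pi_0X_n\|_2^2<\infty$$
and such that, for almost every $\theta$, the sequence $n^{-1/2}\max_{k\le n}|S_k(\theta)|$ is not bounded in probability. In particular, $(W_n(\theta))_{n\ge1}$ is not tight for almost every $\theta$.
\end{thm}

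Taking $w_n=(\log\log n)^{2b}$ for large $n$, we get a counterexample with $\|\E_0(X_n)\|_2=O((\log\log n)^{-b})$ for any given $b<1$.

\begin{rmk}\label{lil}
Regularity does not imply the law of the iterated logarithm at almost every frequency either. The same construction gives a bounded, uncorrelated, ergodic and regular sequence such that, for almost every $\theta$,
$$\limsup_{n\to\infty}\frac{|S_n(\theta)|}{\sqrt{n\log\log n}}=\infty\quad\text{almost surely.}$$
\end{rmk}

\begin{rmk}
Theorem \ref{sharp} concerns Item 1 of Theorem \ref{main}. We do not know whether \eqref{cond} is needed for the randomly centered process of Item 2. Note also that \eqref{cond} neither implies nor is implied by Hannan's condition $\sum_n\|\Pi_0X_n\|_2<\infty$.
\end{rmk}

\section{Applications}\label{appl}

In this section $X_0$ is centered. Let $Q$ be the generalized inverse of $t\mapsto\PP(|X_0|>t)$, and let
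$$\alpha(n)=\sup\{|\PP(A\cap B)-\PP(A)\PP(B)|: A\in\F_0,\ B\in\sigma(X_n)\}\,.$$
Rio's covariance inequality (Rio (2017), Theorem 1.1), applied to $X_n$ and $\E_0(X_n)$, gives
\begin{equation}\label{rio}
\|\E_0(X_n)\|_2^2\le4\int_0^{\alpha(n)}Q^2(u)\,du\,.
\end{equation}
Together with \eqref{cond2}, this yields the following result.

\begin{cor}
Both conclusions of Theorem \ref{main} hold if
$$\sum_{n\ge3}\frac{\log\log n}{n\log n}\int_0^{\alpha(n)}Q^2(u)\,du<\infty\,.$$
For bounded variables, it is enough that $\alpha(n)=O((\log\log n)^{-b})$ for some $b>2$.
\end{cor}

\subsection{Application to absolutely regular sequences and Harris chains}

Let
$$b_r=\sup\{|\PP_0(A)-\PP(A)|:A\in\sigma(X_k,k>r)\}\,.$$
These random variables are nonincreasing in $r$. The sequence is absolutely regular if $\E(b_r)\to0$, in which case $b_r\to0$ almost surely.

\begin{thm}\label{beta}
If the sequence is absolutely regular, then for almost every $\theta$ we have $W_n(\theta)\Rightarrow\sigma(\theta)W$ under $\PP$, and also under $\PP_0$ almost surely.
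\end{thm}

Suppose in particular that $X_k=f(\xi_k)$, where $(\xi_k)$ is an aperiodic positive Harris recurrent chain on a Polish space, with invariant law $\pi$, and where $\pi(f)=0$ and $\pi(f^2)<\infty$. The law of $\xi_r$ converges to $\pi$ in total variation from every starting point. The last step of the proof of Theorem \ref{beta} then shows that, outside a single null set of frequencies, the FCLT holds from every starting point.

\section{Some general results}

For a real $\F_0$-measurable variable $Y$ in ${\mathbb L}^2$, let $Y_k=Y\circ T^k$, and define $S_n(Y,\theta)$ and $W_n(Y,\theta)$ as above. We treat two settings together:
\begin{align*}
&\text{annealed:}&&\mathbf E=\E\,,&&\tilde S_n=S_n(Y,\theta)\,;\\
&\text{quenched:}&&\mathbf E=\E_0\,,&&\tilde S_n=S_n(Y,\theta)-\E_0(S_n(Y,\theta))\,.
\end{align*}
From now on $p=3/2$. In each setting we define two functions on $\TT\times\Omega$, both subadditive in $Y$:
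$$h(Y)=\sup_{n\ge1}\frac{(\mathbf E|\tilde S_n|^2)^{1/2}}{\sqrt n}\,,\qquad
N_n(Y)=\frac{(\mathbf E\max_{k\le n}|\tilde S_k|^p)^{1/p}}{\sqrt n}\,.$$
The classical inequalities \eqref{CH}--\eqref{Hopf} used below, and the operators $\M$ and $K$, are recalled in Section \ref{tools}.

\subsection{Short windows}

\begin{lma}\label{weak}
In both settings, $\mu(h(Y)>y)\le C\|Y\|_2^2/y^2$ for any $y>0$.
\end{lma}

\noindent\textit{Proof.} In the annealed setting, $n^{-1}\E|S_n(Y,\theta)|^2$ is a Fej\'er mean of the spectral measure of $Y$, whose mass is $\|Y\|_2^2$. The bound follows from \eqref{HL}.

In the quenched setting we argue as Barrera and Peligrad (2016). We have
$$\tilde S_n=\sum_{j=1}^ne^{\ii j\theta}\Big(\sum_{l=0}^{n-j}e^{\ii l\theta}\Pi_0Y_l\Big)\circ T^j\,,$$
and the $n$ terms are conditionally orthogonal given $\F_0$. Let $D^*(\theta)=\sup_m|\sum_{l=0}^me^{\ii l\theta}\Pi_0Y_l|$. Then $\E_0|\tilde S_n|^2\le\sum_{j=1}^nK^j(D^*(\theta)^2)$, and $\int(D^*)^2d\mu\le C\|Y\|_2^2$ by \eqref{CH}. We apply \eqref{Hopf} for each $\theta$ and integrate in $\theta$. $\square$

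\begin{prop}\label{short}
In both settings, for any integer $J\ge2$ and any $y>0$,
$$\mu\Big(\max_{1\le j\le J}N_{2^j}(Y)>y\Big)\le C(\log J)^2\,\frac{\|Y\|_2^2}{y^2}+\frac1J\,.$$
\end{prop}

\noindent\textit{Proof.} Let $h=h(Y)$ and $H=(\M(h^p))^{1/p}$, where $\M$ acts on the variable $\theta$. Since $p<2$, Lemma \ref{weak} gives $\int h^p\one_{h>s}\,d\mu\le Cs^{p-2}\|Y\|_2^2$ for any $s>0$. Applying \eqref{HL2} for each $\omega$ and integrating, we obtain
\begin{equation}\label{H}
\mu(H>\gamma)\le C\|Y\|_2^2/\gamma^2\qquad\text{for any }\gamma>0\,.
\end{equation}
Now fix $\omega$ and $n=2^j$. We apply Theorem \ref{JN} to the polynomial $\theta\mapsto n^{-1/2}\tilde S_n$, under the law $\PP$ or $\PP_0(\omega,\cdot)$ according to the setting. In the notation of that theorem, $A=N_n(Y)$ and $\phi\le h$. Hence, for any integer $m\ge1$,
$$\lambda\big(N_{2^j}(Y)>C_0m\gamma,\ H\le\gamma\big)\le2^{-m}\,.$$
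Choose $m=\lceil2\log_2J\rceil$ and $\gamma=y/(C_0m)$. Summing over $j\le J$, integrating in $\omega$ and adding \eqref{H}, we get the result. $\square$

\subsection{Long windows}

The next bound is obtained by blocking with a gap. It has no logarithmic factor, and it does not depend on the length $r$ of the memory.

\begin{prop}\label{long}
Assume that $\E_{-r}(Y)=0$ for some integer $r\ge1$. Then, in both settings, for any $y>0$,
$$\mu\Big(\sup_{n\ge r}N_n(Y)>y\Big)\le C\|Y\|_2^2/y^2\,.$$
\end{prop}

\noindent\textit{Proof.} Write $S_k=S_k(Y,\theta)$. For $i\ge0$, let
$$\xi_i=S_{(i+1)r}-S_{ir}\,,\qquad V_i=\max_{k\le r}|S_{ir+k}-S_{ir}|=V_0\circ T^{ir}\,.$$
By \eqref{CH}, $\int V_0^2\,d\mu\le Cr\|Y\|_2^2$. The variable $\xi_i$ is $\F_{(i+1)r}$-measurable, and $\E_{(i-1)r}(\xi_i)=0$. Therefore $(\xi_1,\xi_3,\dots)$ and $(\xi_2,\xi_4,\dots)$ are two sequences of martingale differences, for filtrations containing $\F_0$.

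Let $n\ge r$ and $m=\lceil n/r\rceil$, so that $m\le2n/r$. For $k\le n$, the sum $S_k$ consists of $\xi_0$, a partial sum of each of these two sequences, and an incomplete block. Since $|\xi_i|\le V_i$, Doob's inequality under $\mathbf E$ gives
$$\mathbf E\max_{k\le n}|S_k|^2\le C\sum_{i=0}^{m-1}\mathbf E(V_i^2)\,.$$
By Jensen's inequality, replacing $S_k$ by $\tilde S_k$ only changes the constant. Consequently
$$\sup_{n\ge r}N_n(Y)^2\le\frac Cr\,\sup_{m\ge1}\frac1m\sum_{i=0}^{m-1}\mathbf E(V_i^2)\,.$$
In the annealed setting the right-hand side is $Cr^{-1}\E(V_0^2)$, and we apply Markov's inequality in $\theta$. In the quenched setting $\E_0(V_i^2)=K^{ri}(\E_0(V_0^2))$. We then apply \eqref{Hopf} to the operator $K^r$ and integrate in $\theta$. $\square$

\subsection{Sequences with finite memory}

For $r\ge1$, let $X^{[r]}=X_0-\E_{-r}(X_0)$ and
$$D^{[r]}(\theta)=\sum_{l=0}^{r-1}e^{\ii l\theta}\Pi_0X_l\,,\qquad\sigma_r^2(\theta)=\E|D^{[r]}(\theta)|^2\,.$$
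By Parseval's identity,
\begin{equation}\label{sigma}
\int(\sigma-\sigma_r)^2d\lambda\le\|\E_{-r}(X_0)-\E_{-\infty}(X_0)\|_2^2\,.
\end{equation}
The following fact is standard. We include its proof for completeness.

\begin{prop}\label{finite}
For all $\theta$ outside a countable set and all $r\ge1$, almost surely,
$$W_n(X^{[r]},\theta)\Rightarrow\sigma_r(\theta)W\ \text{ under }\PP_0\,,\qquad\|\E_0(W_n(X^{[r]},\theta))\|_\infty\to0\,.$$
The convergence in distribution also holds under $\PP$.
\end{prop}

\noindent\textit{Proof.} Let $Y=X^{[r]}$, $d_j=D^{[r]}(\theta)\circ T^j$ and $R=\sum_{l=1}^{r}|\E_0(Y_l)|$. Put
$$z_j=\sum_{l=1}^{r}e^{\ii(j+l)\theta}\E_j(Y_{j+l})\,.$$
Then $e^{\ii j\theta}d_j=e^{\ii j\theta}Y_j+z_j-z_{j-1}$ and $|z_j|\le R\circ T^j$. Since $R\in{\mathbb L}^2$, we have $\max_{j\le n}|z_j|=o(\sqrt n)$ almost surely. Moreover $|\E_0(S_k(Y,\theta))|\le R$ for all $k$. It remains to study the martingale $\sum_{j\le k}e^{\ii j\theta}d_j$.

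The eigenvalues of $T$ form a countable set. If $e^{-2\ii\theta}$ is not one of them, the ergodic theorem gives, almost surely and for any $\varepsilon>0$,
\begin{gather*}
\frac1n\sum_{j=1}^n\E_{j-1}|d_j|^2\to\sigma_r^2(\theta)\,,\qquad\frac1n\sum_{j=1}^ne^{2\ii j\theta}\,\E_{j-1}(d_j^2)\to0\,,\\
\frac1n\sum_{j=1}^n\E_{j-1}\big(|d_j|^2\one_{|d_j|>\varepsilon\sqrt n}\big)\to0\,.
\end{gather*}
For almost every $\omega$, these limits hold $\PP_0(\omega,\cdot)$-almost surely, and the conditional expectations involved are also conditional expectations for $\PP_0(\omega,\cdot)$. The three limits are the covariance and Lindeberg conditions of the two-dimensional martingale FCLT (Helland (1982), Theorem 3.3). This gives the convergence under $\PP_0$, and integration gives it under $\PP$. $\square$

\section{Proofs of the positive results}

\subsection{Proof of Theorem \ref{main}}

We use the annealed setting for Item 1 and the quenched setting for Item 2. For $q\ge1$, let
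$$J_q=2^{2^q}\,,\qquad r_q=2^{J_q}\,,\qquad Z^{(q)}=\E_{-r_q}(X_0)-\E_{-\infty}(X_0)\,,\qquad Y^{(q)}=Z^{(q)}-Z^{(q+1)}\,.$$
We have $\|Y^{(q)}\|_2^2\le\|Z^{(q)}\|_2^2=\sum_{l\ge r_q}\|\Pi_0X_l\|_2^2$, and $\log\log r_q$ is of order $2^q$. Hence \eqref{cond} implies that
\begin{equation}\label{sum}
\sum_{q\ge1}4^q\|Z^{(q)}\|_2^2<\infty\,.
\end{equation}
Define
$$\Lambda_q=\sup_{n\ge r_{q+1}}N_n(Y^{(q)})\,,\qquad\Delta_q=\max_{1\le j\le J_{q+1}}N_{2^j}(Z^{(q)})\,.$$
Since $\E_{-r_{q+1}}(Y^{(q)})=0$, Propositions \ref{long} and \ref{short} give, for any $y>0$,
$$\mu(\Lambda_q>2^{-q})\le C4^q\|Z^{(q)}\|_2^2\,,\qquad\mu(\Delta_q>y)\le C4^q\,\frac{\|Z^{(q)}\|_2^2}{y^2}+\frac1{J_{q+1}}\,.$$
By \eqref{sum} and the Borel--Cantelli lemma, $\sum_q\Lambda_q<\infty$ and $\Delta_q\to0$, $\mu$-almost everywhere.

Fix $s\ge1$. If $q>s$ and $J_q\le j\le J_{q+1}$, we write $Z^{(s)}=Y^{(s)}+\dots+Y^{(q-1)}+Z^{(q)}$. Since $2^j\ge r_q$, we get
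$$N_{2^j}(Z^{(s)})\le\Lambda_s+\dots+\Lambda_{q-1}+\Delta_q\,.$$
In addition, $N_n\le\sqrt2\,N_{2^j}$ for $2^{j-1}<n\le2^j$. It follows that
\begin{equation}\label{negl}
\lim_{s\to\infty}\limsup_{n\to\infty}N_n(Z^{(s)})=0\qquad\mu\text{-almost everywhere.}
\end{equation}

Now $X_0=X^{[r_s]}+Z^{(s)}+\E_{-\infty}(X_0)$. The last term vanishes in Item 1, and it is cancelled by the centering in Item 2. The first term is covered by Proposition \ref{finite}, and $\sigma_{r_s}\to\sigma$ almost everywhere by \eqref{sigma} and \eqref{sum}. By Fubini's theorem, for almost every $\theta$ the relation \eqref{negl} holds almost surely. It says that the polygonal line associated with $Z^{(s)}$ is negligible in the uniform norm when $n\to\infty$ and then $s\to\infty$. Both items follow from Theorem 3.2 in Billingsley (1999). $\square$

\medskip

\noindent\textit{Proof of Corollary \ref{nocenter}.} The assumption implies regularity and \eqref{cond2}. By \eqref{CH},
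$$\int\sum_{j\ge0}2^{-j}\max_{k\le2^j}|\E_0(S_k(\theta))|^2\,d\mu\le C\sum_{j\ge0}2^{-j}\sum_{k\le2^j}\|\E_0(X_k)\|_2^2<\infty\,.$$
Hence $\|\E_0(W_n(\theta))\|_\infty\to0$ $\mu$-almost everywhere, and Item 2 of Theorem \ref{main} applies. $\square$

\subsection{Proof of Theorem \ref{beta}}

By \eqref{rio}, the sequence is regular. Choose integers $r'_q$ such that $\|\E_{-r'_q}(X_0)\|_2^2\le8^{-q}$. Lemma \ref{weak} in the annealed setting and \eqref{sigma} show that, for almost every $\theta$,
$$h(X_0)<\infty\,,\qquad h(\E_{-r'_q}(X_0))\to0\,,\qquad\sigma_{r'_q}(\theta)\to\sigma(\theta)\,.$$
With Proposition \ref{finite}, this gives the finite dimensional convergence under $\PP$.

Write $S_k=S_k(\theta)$. We prove tightness with a fixed number $m$ of blocks of length $\ell=\lceil n/m\rceil$. Since $|S_{j+k}-S_j|=|S_k|\circ T^j$, it is enough to show that, for any $\varepsilon>0$,
\begin{equation}\label{tight}
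\lim_{m\to\infty}\limsup_{n\to\infty}\ m\,\PP\Big(\max_{k\le\ell}|S_k|>4x\Big)=0\,,\qquad\text{where }x=\varepsilon\sqrt n\,.
\end{equation}
Fix $r$ such that $G=\{b_r\le1/4\}$ has positive probability, and say that a time $k\ge1$ is good if $T^k\omega\in G$. The set $G$ does not depend on $\theta$. This allows us to apply Carleson's theorem between two consecutive good times.

Let $\tau$ be the first good time, and let $V(\theta)=\one_G\max_{k\le\tau}|S_k(\theta)|$. By \eqref{CH} and Kac's formula,
$$\int V^2\,d\mu\le C\,\E\Big(\one_G\sum_{k=1}^{\tau}X_k^2\Big)=C\,\E(X_0^2)\,.$$
For almost every $\theta$ we thus have $V(\theta)\in{\mathbb L}^2$, and so $\max_{k\le n}V(\theta)\circ T^k=o(\sqrt n)$ almost surely. Therefore
\begin{equation}\label{good}
\max_{k\le\ell}|S_k|\le\max_{k\le\ell,\ k\text{ good}}|S_k|+o(\sqrt n)\quad\text{almost surely.}
\end{equation}

At good times we use Ottaviani's argument with a gap of length $r$, as is usual for $\varphi$-mixing sequences (see Peligrad (1985)). If $m$ is large enough and $n\ge m$, then
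$$\max_{j\le\ell}\PP(|S_j|>x)\le h(X_0)^2\,\ell/x^2\le1/4\,.$$
Let $\nu$ be the first good time $k$ such that $|S_k|>3x$. For $k\le\ell$, on the $\F_k$-measurable set $\{\nu=k\}$, the definition of $G$ gives
$$\PP\big(|S_{\ell+r}-S_{k+r}|\le x\,\big|\,\F_k\big)\ge1/2\,.$$
Summing over $k$, we obtain
$$\tfrac12\,\PP(\nu\le\ell)\le\PP(|S_{\ell+r}|>x)+\PP\Big(r\max_{k\le\ell+r}|X_k|>x\Big)\,.$$
The last term tends to $0$ as $n\to\infty$. By \eqref{good} and the CLT, the upper limit in \eqref{tight} is at most $2m\,\PP(\sigma(\theta)|W(1)|\ge\varepsilon\sqrt m)$. This tends to $0$ as $m\to\infty$, which proves the FCLT under $\PP$.

Finally, replacing $X_1,\dots,X_r$ by $0$ changes $W_n(\theta)$ by a term that tends uniformly to $0$. Hence, for any bounded Lipschitz function $\varphi$ and any $r$,
$$\limsup_{n\to\infty}|\E_0\varphi(W_n(\theta))-\E\varphi(W_n(\theta))|\le2\|\varphi\|_\infty\,b_r\,.$$
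Since $b_r\to0$ almost surely, the quenched statement follows. $\square$

\section{An exponential inequality for random trigonometric polynomials}\label{expo}

Hunt (1968) showed that the maximal partial sum of a bounded function is exponentially integrable. We need a version for random polynomials which is local in the frequency. Its proof combines an oscillation estimate for the Carleson operator, of the kind given by Rubio de Francia, Ruiz and Torrea (1986), with the stopping argument of John and Nirenberg (1961). Recall that $p=3/2$.

\begin{thm}\label{JN}
Let $\zeta_1,\dots,\zeta_n$ be complex random variables in ${\mathbb L}^p$, on any probability space. Let $F_k(\theta)=\sum_{l=1}^k\zeta_le^{\ii l\theta}$ and
$$A(\theta)=\Big\|\max_{k\le n}|F_k(\theta)|\Big\|_p\,,\qquad\phi(\theta)=\|F_n(\theta)\|_p\,.$$
There is an absolute constant $C_0$ such that, for any $\gamma>0$ and any integer $m\ge1$,
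$$\lambda\big(A>C_0m\gamma,\ \M(\phi^p)\le\gamma^p\big)\le2^{-m}\,.$$
\end{thm}

\noindent\textbf{Proof of Theorem \ref{JN}.} Let $\Gamma=\{\M(\phi^p)\le\gamma^p\}$, which we may assume to be nonempty. For an arc $I$, let $A_I$ be the mean of $A$ over $I$. We first prove that there is an absolute constant $C_1$ such that
\begin{equation}\label{osc}
A_\TT\le C_1\gamma\qquad\text{and}\qquad\frac1{\lambda(I)}\int_I|A-A_I|\,d\lambda\le C_1\gamma\quad\text{whenever $I$ meets $\Gamma$.}
\end{equation}
By \eqref{CH} and Fubini's theorem, $\int A^p\,d\lambda\le C\int\phi^p\,d\lambda\le C\gamma^p$. This gives the first bound, and the second one when $\lambda(I)>1/4$.

Suppose that $\lambda(I)\le1/4$, and pick $\theta_0\in I\cap\Gamma$. Let $3I$ be the concentric arc three times as long, and put $F'=F_n\one_{3I}$ and $F''=F_n-F'$. With $\kappa(u)=(1-e^{-\ii u})^{-1}$, we have
$$\sum_{l=a+1}^be^{\ii lu}=(e^{\ii bu}-e^{\ii au})\,\kappa(u)\,.$$
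For $\theta\in I$ and $k\in\mathbb Z$, define
$$U_k(\theta)=\int F''(t)\,e^{-\ii kt}\,\kappa(\theta-t)\,\lambda(dt)\,.$$
The polynomial $F_n$ has only positive frequencies. Hence, for $1\le k\le n$ and any $a\le0$,
$$F_k(\theta)=\sum_{l=a+1}^k\widehat{F'}(l)e^{\ii l\theta}+e^{\ii k\theta}U_k(\theta)-e^{\ii a\theta}U_a(\theta)\,.$$
By the Riemann--Lebesgue lemma, $U_a(\theta)\to0$ as $a\to-\infty$. With the notation $\mathcal C$ of \eqref{CH}, it follows that
$$\big||F_k(\theta)|-|U_k(\theta)|\big|\le\mathcal CF'(\theta)\,.$$
Let $\delta$ be the distance on $\TT$. Since $|\kappa'(u)|\le C\delta(u,0)^{-2}$, we also have, uniformly in $k$,
$$|U_k(\theta)-U_k(\theta_0)|\le C\int_{\TT\setminus3I}|F_n(t)|\,\frac{\lambda(I)}{\delta(t,\theta_0)^2}\,\lambda(dt)\,.$$
We use Minkowski's inequality and split the domain according to the dyadic size of $\delta(t,\theta_0)/\lambda(I)$. This bounds the ${\mathbb L}^p$ norm of the right-hand side by $C\M\phi(\theta_0)\le C\gamma$. Setting $c_I=\|\max_{1\le k\le n}|U_k(\theta_0)|\|_p$, we obtain
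$$|A(\theta)-c_I|\le\|\mathcal CF'(\theta)\|_p+C\gamma\qquad\text{for }\theta\in I\,.$$
Finally, by \eqref{CH},
$$\int\|\mathcal CF'(\theta)\|_p^p\,\lambda(d\theta)\le C\int_{3I}\phi^p\,d\lambda\le C\lambda(I)\gamma^p\,.$$
The mean of $|A-c_I|$ over $I$ is therefore at most $C\gamma$, and \eqref{osc} follows.

We now define generations of dyadic arcs meeting $\Gamma$. Generation $0$ consists of $\TT$. If $I$ belongs to some generation, consider the maximal dyadic arcs $I'\subset I$ over which the mean of $|A-A_I|$ exceeds $2C_1\gamma$. By \eqref{osc}, their total measure is at most $\lambda(I)/2$. By maximality, $|A_{I'}-A_I|\le4C_1\gamma$. Almost everywhere on the rest of $I$, we have $|A-A_I|\le2C_1\gamma$. We put in the next generation those arcs $I'$ which meet $\Gamma$.

Generation $m$ has measure at most $2^{-m}$. At almost every point of $\Gamma$ outside it,
$$A\le C_1\gamma\,(1+4(m-1)+2)\le4C_1m\gamma\,.$$
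The theorem follows with $C_0=4C_1$. $\square$

\section{Maximal and ergodic theorems}\label{tools}

We have used the following three classical results.

For $F$ in ${\mathbb L}^1(\lambda)$, let $\mathcal CF(\theta)=\sup_{a\le b}|\sum_{l=a}^b\widehat F(l)e^{\ii l\theta}|$. By the theorems of Carleson (1966) and Hunt (1968),
\begin{equation}\label{CH}
\int(\mathcal CF)^s\,d\lambda\le C\int|F|^s\,d\lambda\qquad\text{for }s\in\{3/2,\,2\}\,.
\end{equation}

For a finite positive measure $\nu$ on $\TT$, let $\M\nu(\theta)$ be the supremum of $\nu(I)/\lambda(I)$ over the arcs $I$ containing $\theta$. The Fej\'er means of $\nu$ are bounded by $C\M\nu$, and the Hardy--Littlewood inequality states that
\begin{equation}\label{HL}
\lambda(\M\nu>y)\le C\nu(\TT)/y\,.
\end{equation}
For a nonnegative function $f$, we write $\M f$ for $\M(f\lambda)$. Since $f\le y+f\one_{f>y}$, \eqref{HL} gives
\begin{equation}\label{HL2}
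\lambda(\M f>2y)\le\frac Cy\int f\one_{f>y}\,d\lambda\,.
\end{equation}

Finally, let $Kf=\E_0(f\circ T)$. This is a positive contraction of ${\mathbb L}^1(\PP)$ with $K1=1$, and $K^jf=\E_0(f\circ T^j)$ for $j\ge1$. Hopf's maximal ergodic inequality (see Krengel (1985)) states that, for $f\ge0$ and $r\ge1$,
\begin{equation}\label{Hopf}
\PP\Big(\sup_{m\ge1}\frac1m\sum_{i=0}^{m-1}K^{ri}f>y\Big)\le\frac{\E(f)}y\,.
\end{equation}

\section{Appendix}

We prove here Theorem \ref{sharp} and Remark \ref{lil}. By \eqref{CH}, a window of a given length can be bad only for a small set of frequencies. We therefore build random words which are bad at many different lengths, for independent sets of frequencies. The words are obtained by repeated substitution, as for the generalized Morse sequences of Keane (1968), so that all these lengths use the same unit of variance.

The starting point is the example of Menshov (1923), in the form with values $\pm1$ due to Kashin (1976). We give a short proof, which uses the Gaussian sign construction of Krivine (1977).

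\begin{lma}\label{signs}
If $B$ is a large enough power of $4$, there exist random variables $\varepsilon_1,\dots,\varepsilon_B$ with values in $\{-1,1\}$ such that $\E(\varepsilon_x\varepsilon_y)=0$ for $x\ne y$ and
$$\PP\Big(\max_{k\le B}\Big|\sum_{x=1}^k\varepsilon_x\Big|\ge\frac{\sqrt B\log B}{64}\Big)\ge\frac18\,.$$
\end{lma}

\noindent\textit{Proof.} For $1\le x,j\le B$, let $H_{xj}=(j-x)^{-1}$ if $|j-x|\ge\sqrt B$, and $H_{xj}=0$ otherwise. The partial sums of $\sum_l\sin(lt)/l$ are bounded by $2$, so the Toeplitz matrix $H$ has operator norm at most $8$. Choose $j$ uniformly in $\{1,\dots,B\}$. Given $j$, let $\varepsilon'_1,\dots,\varepsilon'_B$ be independent signs with means $\sqrt BH_{xj}/16$.

Let $\Sigma$ be the matrix $HH^t/256$ with its diagonal replaced by $0$. Then $\E(\varepsilon'_x\varepsilon'_y)=\Sigma_{xy}$ for $x\ne y$. Moreover $\|\Sigma\|\le1/4$, since $\Sigma$ is the difference of two positive semidefinite matrices of norm at most $1/4$.

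The operator norm is submultiplicative for the entrywise product. The matrix with entries $\sin(\pi\Sigma_{xy}/2)$ thus has norm at most $\sinh(\pi/8)<1$. Hence there is a centered Gaussian vector with unit variances and correlations $-\sin(\pi\Sigma_{xy}/2)$ for $x\neq y$. By the arcsine formula, its signs $\varepsilon''_x$ satisfy $\E(\varepsilon''_x\varepsilon''_y)=-\Sigma_{xy}$ for $x\ne y$. We take for $\varepsilon$ the vector $\varepsilon'$ or the vector $\varepsilon''$, according to an independent fair coin. Its coordinates are orthogonal.

Given $j$ with $j>B/2$, the sum $\sum_{x<j}\varepsilon'_x$ has mean at least $\sqrt B\log(\sqrt B/2)/16$ and variance at most $B$. For $B$ large, it exceeds $\sqrt B\log B/64$ with conditional probability at least $1/2$. The lemma follows. $\square$

\medskip

\noindent\textit{Step 1: random words.} Fix $B$ as in Lemma \ref{signs}. Let $L=4B^2$ and $n_g=L^g$. We define by induction random words $\mathsf a_g$ and $\mathsf b_g$ with letters $\pm1$, of lengths $n_g$ and $Bn_g$.
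\begin{itemize}
\item The word $\mathsf a_0$ is a single fair sign.
\item The word $\mathsf b_g$ is the concatenation of $\varepsilon_1\mathsf a_g,\dots,\varepsilon_B\mathsf a_g$. The same copy of $\mathsf a_g$ is used $B$ times, and $\varepsilon$ is independent of it.
\item The word $\mathsf a_{g+1}$ is the concatenation of $4B$ independent copies of $\mathsf b_g$.
\end{itemize}
By induction, each of these words has orthonormal letters, and its law is invariant under a global change of sign. For a word $\mathsf a$, write $\widehat{\mathsf a}(\theta)=\sum_k\mathsf a(k)e^{\ii k\theta}$. The prefix of $\mathsf b_g$ of length $kn_g$ has the transform
\begin{equation}\label{prod}
\widehat{\mathsf a}_g(\theta)\sum_{x=1}^k\varepsilon_x\,e^{\ii(x-1)n_g\theta}\,.
\end{equation}

We have $\E|\widehat{\mathsf a}_g(\theta)|^2=n_g$, and we claim that $\E|\widehat{\mathsf a}_g(\theta)|^4\le4n_g^2$. This is clear for $g=0$. Suppose that it holds for $g$. For $k=B$, the sum in \eqref{prod} is bounded by $B$ and has second moment $B$, so that $\E|\widehat{\mathsf b}_g(\theta)|^4\le4n_g^2B^3$. Since $\widehat{\mathsf a}_{g+1}(\theta)$ is a sum of $4B$ independent symmetric terms,
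$$\E|\widehat{\mathsf a}_{g+1}(\theta)|^4\le4B\cdot4n_g^2B^3+3n_{g+1}^2=4n_{g+1}^2\,.$$
This proves the claim. The Paley--Zygmund inequality now gives, for every $\theta$,
\begin{equation}\label{PZ}
\PP\big(|\widehat{\mathsf a}_g(\theta)|^2\ge n_g/2\big)\ge1/16\,.
\end{equation}

\medskip

\noindent\textit{Step 2: resonant frequencies.} Say that $\theta$ is $g$-resonant if the fractional part of $n_g\theta/2\pi$ is smaller than $1/(8B)$. In that case $n_g\theta$ lies in $[0,1/B]$ modulo $2\pi$, and summation by parts gives
$$\max_{k\le B}\Big|\sum_{x=1}^k\varepsilon_x\Big|\le2\max_{k\le B}\Big|\sum_{x=1}^k\varepsilon_x\,e^{\ii(x-1)n_g\theta}\Big|\,.$$
Let $m=Bn_g$. Combining this with Lemma \ref{signs}, \eqref{prod} and \eqref{PZ}, we get for any $g$-resonant $\theta$ that
\begin{equation}\label{prefix}
\PP\Big(\text{some prefix $\mathsf c$ of $\mathsf b_g$ satisfies }|\widehat{\mathsf c}(\theta)|\ge\frac{\sqrt m\log B}{192}\Big)\ge2^{-7}\,.
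\end{equation}
The frequency $\theta$ is $g$-resonant if and only if the $(g+1)$-th digit of $\theta/2\pi$ in base $L$ is smaller than $B/2$. Under $\lambda$, these events are independent and have probability $1/(8B)$. Setting $J=B^2$, we obtain
\begin{equation}\label{cover}
\lambda(\theta\text{ is $g$-resonant for no }g<J)\le e^{-B/8}\,.
\end{equation}

\medskip

\noindent\textit{Step 3: a stationary sequence.} Choose a prime $\rho$ between $n_J$ and $2n_J$. For $B$ large,
\begin{equation}\label{loglog}
\log\log\rho\le3\log B\,.
\end{equation}
Complete $\mathsf a_J$ with independent fair signs into a word of length $\rho$. Tile $\mathbb Z$ with independent copies of this word, and shift the tiling by an independent uniform offset in $\mathbb Z/\rho\mathbb Z$. This defines a stationary orthonormal sequence $(Y_k)$ with values $\pm1$.

Let $g<J$ and $m=Bn_g$. The word $\mathsf a_J$ is a concatenation of $n_J/m$ words, each of which is distributed as $\mathsf b_g$. With probability at least $n_J/\rho\ge1/2$, the offset is such that one of these words starts in $[1,m]$, and so is contained in $[1,2m]$. By \eqref{prefix}, if $\theta$ is $g$-resonant,
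\begin{equation}\label{incr}
\PP\Big(\max_{0\le k<k'\le2m}\Big|\sum_{l=k+1}^{k'}e^{\ii l\theta}Y_l\Big|\ge\frac{\sqrt m\log B}{192}\Big)\ge2^{-8}\,.
\end{equation}

\medskip

\noindent\textit{Step 4: superposition.} Take independent sequences $Y^{(q)}$, $q\ge1$, built as above with parameters $B_q$ and $\rho_q$. Define
$$X_k=\sum_{q\ge1}c_qY_k^{(q)}\,,\qquad c_q=\frac q{\log B_q}\,.$$
By \eqref{loglog} and the assumption on $(w_n)$, we have $\max_{l\le\rho}w_l=o((\log B)^2)$ as $B\to\infty$. We may therefore let $B_q$ increase so fast that the primes $\rho_q$ are distinct and
\begin{equation}\label{choice}
c_q\Big(1+\max_{l\le\rho_q}w_l\Big)^{1/2}\le2^{-q}\,.
\end{equation}
The variables $X_k$ are then uncorrelated and bounded by $1$. We work on the canonical space of the offsets and of the sequences $Y^{(q)}$, with the shift $T$. Let $\F_k$ be generated by all the offsets and by the variables $Y_l^{(q)}$ with $l\le k$ and $q\ge1$.

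Let us check that $T$ is ergodic. Let $f$ be a bounded function of finitely many offsets and finitely many variables $Y_l^{(q)}$. Given the offsets, the sequence $(f\circ T^k)$ has a finite range of dependence. Since the $\rho_q$ are distinct primes, any finite vector of offsets runs periodically through all its possible values. Hence the ergodic averages of $f$ converge to $\E(f)$ in ${\mathbb L}^2$. Such functions are dense, so $T$ is ergodic.

For $l\ge\rho_q$, the tile of $Y^{(q)}$ containing $l$ starts after time $0$, so that $\E_0(Y_l^{(q)})=0$. Thus $\|\E_0(X_l)\|_2\to0$, and the sequence is regular. Moreover $\sum_l\|\Pi_0Y_l^{(q)}\|_2^2\le1$. By Minkowski's inequality and \eqref{choice},
$$\Big(\sum_{l\ge0}w_l\|\Pi_0X_l\|_2^2\Big)^{1/2}\le\sum_{q\ge1}c_q\Big(\max_{l\le\rho_q}w_l\Big)^{1/2}\le1\,.$$

By \eqref{cover} and the Borel--Cantelli lemma, for almost every $\theta$ and all large $q$ there is a level $g<B_q^2$ at which $\theta$ is resonant for the $q$-th construction. Let $m_q$ be the corresponding value of $m$. On the event in \eqref{incr}, choose a maximizing pair $(k,k')$ as a function of $Y^{(q)}$.

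The sequence $X-c_qY^{(q)}$ is independent of $Y^{(q)}$, and its terms are uncorrelated with variance at most $1$. Given $Y^{(q)}$, its Fourier sum over $(k,k']$ is therefore at most $2\sqrt{m_q}$ in modulus with probability at least $1/2$. It follows that
\begin{equation}\label{final}
\PP\Big(\max_{k\le2m_q}|S_k(\theta)|\ge\Big(\frac{c_q\log B_q}{384}-1\Big)\sqrt{m_q}\Big)\ge2^{-9}\,.
\end{equation}
Since $c_q\log B_q=q$, Theorem \ref{sharp} is proved. $\square$

\medskip

\noindent\textit{Proof of Remark \ref{lil}.} Take instead $c_q=q(\log B_q)^{-1/2}$, with $B_q$ so large that $c_q\le2^{-q}$. The bound \eqref{final} remains valid, and $\log\log(2m_q)\le3\log B_q$ by \eqref{loglog}. Hence, for almost every $\theta$, the event
$$\Big\{\limsup_{n\to\infty}\frac{|S_n(\theta)|}{\sqrt{n\log\log n}}=\infty\Big\}$$
has probability at least $2^{-9}$. This event is $T$-invariant, so its probability is $1$. $\square$

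\end{document}
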